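\documentclass[a4paper]{article}
\usepackage{a4,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\Np}{N^{1,p}}
\newcommand{\uP}{\overline{P}}
\newcommand{\lP}{\underline{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\bdyone}{\partial^1\Om}
\newcommand{\clone}{\overline{\Om}^1}
\newcommand{\ble}{\preccurlyeq}

\begin{document}

\title{Sets of $p$-harmonic measure zero and a superposition principle for Perron solutions}
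\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small
{\bf Abstract.}
We solve the boundary perturbation problem for $p$-harmonic functions with continuous data: the sets on which such data can be changed arbitrarily, without changing the Perron solution, are exactly the sets of $p$-harmonic measure zero. The proof rests on a superposition principle, by which the nonlinear Perron operator commutes with addition of and multiplication by continuous functions, up to terms vanishing on the boundary in the Sobolev sense. It also follows that resolutivity is a local property. These results hold for arbitrary bounded open sets in complete metric spaces with a doubling measure and a $p$-Poincar\'e inequality, and for a large class of compactifications. In $\R^n$ we moreover show that countable sets of nonisolated boundary points can be ignored for all bounded data, even when $p>n$.}

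\bigskip
\noindent{\small\emph{Key words and phrases}: compactification, Dirichlet problem, invariance, metric space, Perron solution, perturbation set, $p$-harmonic measure, resolutive, superposition.}

\section{Introduction}

Which parts of the boundary are ignored by the Dirichlet problem? For harmonic functions the answer is classical: the sets of harmonic measure zero. The proof consists in adding a small superharmonic function to a solution, and so it is not available for the $p$-Laplace equation
\[
 \Delta_p u:=\operatorname{div}(|\nabla u|^{p-2}\nabla u)=0 .
\]
In this paper we find a substitute for that addition, and use it to show that for continuous data the classical answer is correct for every $p$.

Let $1<p<\infty$ and let $X$ be a complete metric space with a doubling measure $\mu$ that supports a $p$-Poincar\'e inequality, for instance $\R^n$. Let $\Om\subset X$ be a nonempty bounded open set whose complement has positive capacity. The upper and lower Perron solutions of a function $k$ on $\partial\Om$ are denoted by $\uP k$ and $\lP k$. If they agree and are finite, then $k$ is \emph{resolutive} and we write $Pk$. The \emph{$p$-harmonic measure} of $E\subset\partial\Om$ is the function $\omega(E)=\uP\chi_E$, and we call $E$ \emph{null} if $\omega(E)\equiv0$.

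Our main result is the following. No regularity is required of $\Om$ or $E$.

\begin{thm}\label{thm-main}
For $E\subset\partial\Om$ the following are equivalent\/\textup{:}
\begin{enumerate}
\item\label{m-a} $E$ has $p$-harmonic measure zero.
\item\label{m-b} Whenever $f\in C(\partial\Om)$ and $h:\partial\Om\to[-\infty,\infty]$ vanishes outside $E$, the function $f+h$ is resolutive and $P(f+h)=Pf$.
\item\label{m-c} There is a nonnegative superharmonic function in $\Om$ which tends to $\infty$ at every point of $E$.
\end{enumerate}
\end{thm}

Null sets behave badly when $p\ne2$. Llorente--Manfredi--Wu~\cite{LMW} showed that the boundary of the half-plane is a finite union of them. For this reason ``continuous'' cannot be replaced by ``bounded and lower semicontinuous'' in \ref{m-b}, see Example~\ref{ex-lsc}.

To state the superposition principle, write $u\sim v$ if for every $\eps>0$ there is $\varphi\in\Np_0(\Om)$ such that $|u-v|\le\eps+\varphi$ a.e.\ in $\Om$. Thus $u$ and $v$ have the same boundary values in a Sobolev sense, although neither needs to have finite energy or any boundary limits. Let $a_\pm=\max\{\pm a,0\}$.

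\begin{thm}[The superposition principle]\label{thm-super}
Let $k:\partial\Om\to\R$ be an arbitrary bounded function and let $a,f\in C(\overline\Om)$. Then $\uP(ak+f)$ is the unique bounded $p$-harmonic function $u$ such that
\[
 u\sim a_+\uP k-a_-\lP k+f .
\]
\end{thm}

The next statements are evident for the Laplace equation, where Perron solutions are integrals. For $p\neq2$ we obtain them from Theorem~\ref{thm-super}.

\begin{cor}\label{cor-intro}
\leavevmode
\begin{enumerate}
\item\label{c-a} If $k$ is bounded and resolutive and $a,f\in C(\partial\Om)$, then $ak+f$ is resolutive, and $P(ak+f)$ depends on $k$ only through $Pk$.
\item\label{c-b} A bounded function is resolutive if near each boundary point it agrees with some bounded resolutive function.
\item\label{c-c} A set $E$ is null if each boundary point has a neighbourhood $U$ such that $E\cap U$ is null.
\item\label{c-d} If $K$ is compact and $E$ is null, then $\omega(K\cup E)=\omega(K)$.
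\end{enumerate}
\end{cor}

The three results above also hold for the Mazurkiewicz boundary, whenever it is a compactification, and for many other boundaries, see Theorems~\ref{thm-super-gen} and~\ref{thm-main-gen}. The Kellogg property, which can fail for such boundaries by Bj\"orn~\cite{ABkell}, is not used.

For discontinuous data we have the following Euclidean result. Its substance lies in the case $p>n$, in which every point has positive capacity.

\begin{thm}\label{thm-count}
Let $\Om$ be a bounded open set in unweighted $\R^n$, $n\ge2$, and let $E\subset\partial\Om$ be countable. If $p>n$, assume that no point of $E$ is isolated in $\partial\Om$. Then
\[
 \uP(k+h)=\uP k\quad\text{and}\quad \lP(k+h)=\lP k
\]
for every bounded $k$ and every $h:\partial\Om\to[-\infty,\infty]$ vanishing outside $E$. Moreover, for every $1<p<\infty$, each bounded function with at most countably many discontinuities is resolutive.
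\end{thm}

Even for one discontinuity on the unit circle, the last assertion was left open in the introduction of Bj\"orn~\cite{ABcomb}. Theorem~\ref{thm-count} does not extend to metric spaces, see Example~\ref{ex-finsler}. We do not characterize the sets that can be ignored for all discontinuous data.

Perturbations on sets of capacity zero were first treated by Kilpel\"ainen--Mal\'y~\cite{KM}, Avil\'es--Manfredi~\cite{AM} and Kurki~\cite{Kurki}, who proved Corollary~\ref{cor-intro}\,\ref{c-d} for such sets $E$. Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBS2} obtained Theorem~\ref{thm-main}\,\ref{m-b} for sets of capacity zero in metric spaces. This was extended to a smaller capacity and to other boundaries in Bj\"orn--Bj\"orn--Shanmugalingam~\cite{BBSdir} and Bj\"orn--Bj\"orn--Sj\"odin~\cite{BBSj}.

Sets of positive capacity entered through Baernstein's question on the $p$-harmonic measure of open and closed arcs, which was answered in \cite{BBS3} for $p<2$ and by Bj\"orn~\cite{ABjump} in general. The result closest to Theorem~\ref{thm-main} is due to Kim~\cite{Kim}, who discusses the general perturbation problem. Using tug-of-war games, he showed that a \emph{countable} set in unweighted $\R^n$ can be ignored for continuous data if and only if it is null.

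Our main tool is Lemma~\ref{lem-key}. It bounds the energies of two solutions on the set where they differ noticeably, independently of their total energies. Its proof uses the old device of composing solutions with strictly convex and concave functions, familiar from logarithmic estimates and Picone's identity. The construction of upper functions by obstacle problems follows \cite{BBS2}, and the relation $\sim$ is modelled on the Royden decomposition. In Section~\ref{sect-Rn} we adapt a sliding argument of Barles--Busca~\cite{BaBu}.

\section{Notation and preliminaries}

\emph{Throughout the paper, $p$, $X$, $\mu$ and $\Om$ are as in the introduction.}

The facts collected in this section can be found in Chapters~1, 2 and 5--9 of Bj\"orn--Bj\"orn~\cite{BBbook}. For an open set $G$, the Newtonian Sobolev space is denoted by $\Np(G)$, and $g_u$ is the minimal $p$-weak upper gradient of $u$. The space $\Np_0(G)$ consists of the functions in $\Np(X)$ that vanish outside $G$. In $\R^n$ these are the usual Sobolev spaces, with quasicontinuous representatives, and $g_u=|\nabla u|$. We write $\|\cdot\|_p$ for the norm in $L^p(\Om)$, and q.e.\ means outside a set of capacity zero.

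\begin{itemize}
\item[(N1)] An inequality between functions in $\Np_{\rm loc}(G)$ that holds a.e.\ also holds q.e., and $g_u=g_v$ a.e.\ on $\{u=v\}$. If $\varphi\in\Np(G)$ and $0\le\varphi\le\psi$ q.e.\ for some $\psi\in\Np_0(G)$, then $\varphi\in\Np_0(G)$.
\item[(N2)] If $G$ is bounded, $u_1,u_2,u_3\in\Np(G)$ are bounded and $\Lambda\in C^1(\R^3)$, then $\Lambda(u_1,u_2,u_3)\in\Np(G)$, and its minimal $p$-weak upper gradient is at most $\sum_i|\partial_i\Lambda(u_1,u_2,u_3)|g_{u_i}$ a.e. (This is the ordinary chain rule along $p$-almost every curve.)
\item[(N3)] Lipschitz functions with compact support in $\Om$ are dense in $\Np_0(\Om)$, and $\|\varphi\|_p\le C_\Om\|g_\varphi\|_p$ for $\varphi\in\Np_0(\Om)$.
\item[(N4)] If $\varphi_j\in\Np_0(\Om)$, $\|g_{\varphi_j}\|_p\le A$ and $w\le\liminf_j\varphi_j$ a.e., then $w\le\varphi$ a.e.\ for some $\varphi\in\Np_0(\Om)$ with $\|g_\varphi\|_p\le A$. (By Mazur's lemma, convex combinations of tails of the sequence converge a.e.\ to such a $\varphi$.)
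\end{itemize}

A function $u\in\Np_{\rm loc}(\Om)$ is a \emph{superminimizer} if
\[
 \int_{\varphi\ne0}g_u^p\,d\mu\le\int_{\varphi\ne0}g_{u+\varphi}^p\,d\mu
\]
for all nonnegative $\varphi\in\Np_0(\Om)$. It suffices to test with compactly supported Lipschitz functions. If $u$ is continuous and both $u$ and $-u$ are superminimizers, then $u$ is \emph{$p$-harmonic}. A function $u:\Om\to(-\infty,\infty]$, not identically $\infty$ in any component, is \emph{superharmonic} if each truncation $\min\{u,j\}$ is a superminimizer and $u(x)=\operatorname{ess\,lim\,inf}_{y\to x}u(y)$ for all $x$.

We fix nonempty open sets $\Om_1\Subset\Om_2\Subset\dots$ with union $\Om$.

\begin{itemize}
\item[(S1)] Superharmonic functions are finite a.e., and the minimum of two of them is superharmonic. If a superharmonic function majorizes a lower semicontinuous function a.e.\ in an open set, then it does so everywhere in that set. If $v_j$ is superharmonic ($p$-harmonic) in $\Om_j$ and $v_j$ increases to a limit which is finite a.e., then the limit is superharmonic ($p$-harmonic) in $\Om$.
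\item[(S2)] Let $\psi\in\Np(\Om_j)$. Among all $v$ with $v-\psi\in\Np_0(\Om_j)$ and $v\ge\psi$ q.e., there is a superharmonic one which minimizes $\int_{\Om_j}g_v^p\,d\mu$. This \emph{solution of the obstacle problem} lies below every superharmonic function in $\Np(\Om_j)$ that majorizes $\psi$ q.e.
\item[(S3)] A bounded superharmonic function $u$ has a superharmonic \emph{Poisson modification} $u'\le u$, which is $p$-harmonic in $\Om_j$ and equals $u$ outside $\overline\Om_j$. Uniformly bounded families of $p$-harmonic functions are locally equicontinuous.
\end{itemize}

\section{Compactifications and Perron solutions}

Let $\clone=\Om\cup\bdyone$ be a \emph{compactification} of $\Om$, that is, a compact Hausdorff space containing $\Om$ as a dense open subspace. For a function $u$ on $\Om$ we put
\[
 u_*(x)=\liminf_{\Om\ni y\to x}u(y),\quad x\in\bdyone,
\]
where the limit is taken in $\clone$. This function is lower semicontinuous.

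\begin{deff}
For $k:\bdyone\to[-\infty,\infty]$, let $\UU_k$ be the class of superharmonic functions $u$ which are bounded from below and satisfy $u_*\ge k$. Set $\uP k=\inf_{u\in\UU_k}u$ and $\lP k=-\uP(-k)$. Resolutivity, $\omega$ and null sets are defined as in the introduction.
\end{deff}

In each component, $\uP k$ is $p$-harmonic or identically $\pm\infty$, and $\lP k\le\uP k$, see \cite{BBSj} and \cite[Section~4]{ABkell}. Clearly $\uP$ is monotone and $\uP(ck+c')=c\uP k+c'$ for constants $c\ge0$ and $c'$, when $k$ is bounded.

\begin{deff}
Let $\DD$ be the uniform closure of $\{f\in C(\clone):f|_\Om\in\Np(\Om)\}$. The compactification is of \emph{Sobolev type} if $\DD=C(\clone)$.
\end{deff}

The class $\DD$ is a vector lattice containing the constants. Since Lipschitz functions are dense, the metric closure $\overline\Om$ is of Sobolev type, and so is the Mazurkiewicz closure when it is compact. The same is true of the compactification in Example~10.2 of \cite{ABkell}, for which the Kellogg property fails. All three are metrizable. We extend continuous functions from $\bdyone$ to $\clone$ by Tietze's theorem without further mention.

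\begin{lem}\label{lem-approx}
If $k$ is bounded, then there are $u_j\in\UU_k$ with $\inf k\le u_j\le\sup k$ such that $u_j\to\uP k$ locally uniformly, and hence in $L^p(\Om)$.
\end{lem}

\begin{proof}
Let $\{x_i\}_{i=1}^\infty$ be dense in $\Om$. By taking minima we find $u_j\in\UU_k$ with $u_j\le\sup k$ and $u_j(x_i)\le\uP k(x_i)+1/j$ for $i\le j$. Replace $u_j$ by its Poisson modification in $\Om_j$, which still lies in $\UU_k$. Then $u_j\ge\uP k\ge\inf k$, and the sequence converges to the continuous function $\uP k$ on a dense set. The equicontinuity in (S3) completes the proof.
\end{proof}

\section{An energy estimate for differences}

The point of the following lemma is that the energies of $u$ and $v$ are absent from the right-hand side.

\begin{lem}\label{lem-key}
Let $G\subset\Om$ be open, let $u,v,F\in\Np(G)$ be bounded, and put $w=v-u-F$. Assume that $w_+\in\Np_0(G)$, that $0\le u,v\le M$ on $\{w>0\}$, and that
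\begin{equation}\label{eq-var}
 \int_Gg_u^p\,d\mu\le\int_Gg_{u+\varphi}^p\,d\mu
 \quad\text{and}\quad
 \int_Gg_v^p\,d\mu\le\int_Gg_{v-\varphi}^p\,d\mu
\end{equation}
for all $\varphi\in\Np_0(G)$ with $0\le\varphi\le w_+$. Then for $0<\eps\le M$,
\[
 \int_{w>\eps}(g_u^p+g_v^p+g_w^p)\,d\mu\le C\Bigl(\frac M\eps\Bigr)^{2p}\int_Gg_F^p\,d\mu,
\]
where $C$ depends only on $p$.
\end{lem}

\begin{proof}
By scaling we may take $M=1$. Let $\delta=\eps/4$, let $\bar u$ and $\bar v$ be the truncations of $u$ and $v$ to $[0,1]$, and put
\begin{gather*}
 Z=\bigl(w-\delta\bar u(1-\bar u)-\delta\bar v(1-\bar v)\bigr)_+,\\
 \alpha=1+\delta(1-2\bar u),\qquad \beta=1-\delta(1-2\bar v).
\end{gather*}
Then $\frac34\le\alpha,\beta\le\frac54$ and $0\le Z\le w_+$, while $Z\ge\eps/2$ on $\{w>\eps\}$.

On $A=\{Z>0\}$ we have $\bar u=u$ and $\bar v=v$. There $Z$ is a polynomial in $(u,v,F)$, with partial derivatives $-\alpha$, $\beta$ and $-1$. Also $\partial\alpha/\partial u=-2\delta$ and $\partial\beta/\partial v=2\delta$.

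As $Z$ is bounded, $\varphi=t\alpha^{p-1}Z^p$ is admissible in \eqref{eq-var} for small $t>0$, by (N1). On $A$, the function $u+\varphi$ agrees with a $C^1$ function of $(u,v,F)$ whose derivative with respect to $u$ is
\[
 1-t\bigl(2\delta(p-1)\alpha^{p-2}Z^p+p\alpha^pZ^{p-1}\bigr).
\]
This is positive for small $t$. Hence (N1) and (N2) give $g_{u+\varphi}\le g_u+t\rho$ a.e.\ on $A$, where
\[
 \rho=-2\delta(p-1)\alpha^{p-2}Z^pg_u+p\alpha^{p-1}Z^{p-1}(\beta g_v-\alpha g_u+g_F)\in L^p(A).
\]
Outside $A$ we have $g_{u+\varphi}=g_u$ a.e. Thus $\int_A((g_u+t\rho)^p-g_u^p)\,d\mu\ge0$. Dividing by $t$ and letting $t\to0$ yields $\int_Ag_u^{p-1}\rho\,d\mu\ge0$, that is,
\[
 2\delta(p-1)\int_A\alpha^{p-2}Z^pg_u^p\,d\mu
 \le p\int_AZ^{p-1}(\alpha g_u)^{p-1}(\beta g_v-\alpha g_u+g_F)\,d\mu .
\]
The same computation for $v-t\beta^{p-1}Z^p$ gives
\[
 2\delta(p-1)\int_A\beta^{p-2}Z^pg_v^p\,d\mu
 \le p\int_AZ^{p-1}(\beta g_v)^{p-1}(\alpha g_u-\beta g_v+g_F)\,d\mu .
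\]
We add these inequalities. Since
\[
 \bigl((\alpha g_u)^{p-1}-(\beta g_v)^{p-1}\bigr)(\beta g_v-\alpha g_u)\le0,
\]
only the terms containing $g_F$ remain on the right, and
\[
 \delta\int_AZ^p(g_u^p+g_v^p)\,d\mu\le C\int_AZ^{p-1}(g_u^{p-1}+g_v^{p-1})g_F\,d\mu .
\]
The left-hand side is finite, so H\"older's inequality shows that
\[
 \int_AZ^p(g_u^p+g_v^p)\,d\mu\le C\delta^{-p}\int_Ag_F^p\,d\mu .
\]
It remains to use that $Z\ge\eps/2$ on $\{w>\eps\}$ and that $g_w\le g_u+g_v+g_F$.
\end{proof}

\begin{deff}
For real-valued functions $u$ and $v$ on $\Om$, we write $v\ble u$ if for every $\eps>0$ there is $\varphi\in\Np_0(\Om)$ such that $v\le u+\eps+\varphi$ a.e.
\end{deff}

We may always take $\varphi\ge0$. So $u\sim v$ if and only if $u\ble v\ble u$. The relation $\ble$ is transitive, and such inequalities can be added. If $v\ble u+\eps$ for all $\eps>0$, then $v\ble u$. If $v\ble u_i$ for finitely many $i$, then $v\ble\min_iu_i$, as is seen by adding the functions $\varphi$. Finally, $v\ble u$ if $v-u$ is bounded and $(u-v)_*\ge0$, since then $\{v>u+\eps\}\Subset\Om$.

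The lemma has two consequences. The first is a comparison principle, which we mostly use with $\psi_j=0$.

\begin{lem}\label{lem-comp}
Let $u$ and $v$ be bounded and $p$-harmonic. Assume that $v\ble u+\psi_j$ for all $j$, where $\psi_j\to0$ in $\Np(\Om)$. Then $v\le u$.
\end{lem}

\begin{proof}
We may assume that $0\le u,v\le1$. Fix $0<\eps\le1$ and choose $\varphi_j\in\Np_0(\Om)$ with $v\le u+\psi_j+\eps+\varphi_j$ a.e. Take Lipschitz functions $\varphi_j'$ with compact support in $\Om$ such that $\varphi_j-\varphi_j'\to0$ in $\Np(\Om)$, and set
\[
 F_j=\min\{|\psi_j|+|\varphi_j-\varphi_j'|,1\},\qquad w_j=v-u-\eps-F_j .
\]
Then $F_j\to0$ in $\Np(\Om)$, and $w_j\le0$ a.e.\ outside the support of $\varphi_j'$. Hence $(w_j)_+\in\Np_0(G_j)$ for some open $G_j\Subset\Om$. Lemma~\ref{lem-key}, applied in $G_j$ with $F=\eps+F_j$, and (N3) show that $\|(w_j-\eps)_+\|_p\le C\|g_{F_j}\|_p\to0$, with $C$ independent of $j$. Thus $v\le u+2\eps$ a.e., and by continuity everywhere.
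\end{proof}

The second consequence is our substitute for adding a function to a superharmonic function.

\begin{lem}\label{lem-lift}
Let $u\ge0$ be superharmonic, and let $F\in\Np(\Om)$ with $0\le F\le L$. Then there is a superharmonic function $v$, with $v\ge u+F$ a.e., which has the following property. For each $0<\eps\le1$ there is $\varphi\in\Np_0(\Om)$ such that
\[
 v\le(1+\eps)u+F+\eps+\varphi\ \text{ a.e.}\quad\text{and}\quad\|g_\varphi\|_p\le C\|g_F\|_p,
\]
where $C$ depends only on $p$, $L$ and $\eps$.
\end{lem}

\begin{proof}
Let $u_j=\min\{u,j\}$, and let $v_j$ solve the obstacle problem in $\Om_j$ with $\psi=u_j+F$. By (S2), $v_j\le v_{j+1}$ and $v_j\le u_j+L$ in $\Om_j$. Hence $v=\lim_jv_j$ is superharmonic, and $v\ge u+F$ a.e.

Put $w_j=v_j-(1+\eps)u_j-F$. Since $w_j\le v_j-u_j-F$, we have $(w_j)_+\in\Np_0(\Om_j)$. If $\varphi\in\Np_0(\Om_j)$ and $0\le\varphi\le(w_j)_+$, then $v_j-\varphi$ competes in the obstacle problem. As $(1+\eps)u_j$ is a superminimizer, \eqref{eq-var} therefore holds for the pair $(1+\eps)u_j$ and $v_j$.

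Where $w_j>0$ we have $\eps u_j<v_j-u_j\le L$, and so
\[
 0\le(1+\eps)u_j<v_j\le L+L/\eps .
\]
Thus Lemma~\ref{lem-key} applies with $M=1+L+L/\eps$, which does not depend on $j$. It shows that $\varphi_j=(w_j-\eps)_+$, extended by zero, satisfies $\|g_{\varphi_j}\|_p\le C\|g_F\|_p$. Since $w_j\to v-(1+\eps)u-F$ a.e., (N4) provides $\varphi$.
\end{proof}

\section{The superposition principle}

Theorem~\ref{thm-super} is the case $\clone=\overline\Om$ of the following result, in which the compactification is arbitrary.

\begin{thm}\label{thm-super-gen}
Let $k:\bdyone\to\R$ be bounded and let $a,f\in\DD$. Then $\uP(ak+f)$ is the unique bounded $p$-harmonic function $u$ such that $u\sim a_+\uP k-a_-\lP k+f$.
\end{thm}

\begin{proof}
Uniqueness follows from Lemma~\ref{lem-comp}. We first show that
\begin{equation}\label{eq-half}
 \uP(k+f)\ble\uP k+f .
\end{equation}
By uniform approximation we may assume that $f|_\Om\in\Np(\Om)$, and by adding constants that $k,f\ge0$. Let $K=\sup k$ and let $u_j$ be given by Lemma~\ref{lem-approx}. Let $v_j$ be given by Lemma~\ref{lem-lift} for $u_j$ and $F=f$. Since $v_j\ge u_j+f$ a.e., (S1) shows that $v_j\in\UU_{k+f}$. Hence, for fixed $0<\eps\le1$,
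\[
 \uP(k+f)\le v_j\le u_j+f+(K+1)\eps+\varphi_j\quad\text{a.e.},
\]
where $\varphi_j\in\Np_0(\Om)$ and $\|g_{\varphi_j}\|_p$ is bounded independently of $j$. By (N4) there is $\varphi\in\Np_0(\Om)$ with $\uP(k+f)\le\uP k+f+(K+1)\eps+\varphi$ a.e. This proves \eqref{eq-half}.

Applying \eqref{eq-half} also to $k+f$ and $-f$, we obtain
\begin{equation}\label{eq-add}
 \uP(k+f)\sim\uP k+f
\end{equation}
for all bounded $k$ and all $f\in\DD$.

It remains to show that $\uP(ak)\sim T_a:=a_+\uP k-a_-\lP k$. Let now $K=\sup|k|$. For a constant $c$ we have $\uP(ck)=T_c$ and $|T_a-T_c|\le K|a-c|$. Since $|a-c|\in\DD$, \eqref{eq-add} gives
\begin{align*}
 \uP(ak)&\le\uP(ck+K|a-c|)\sim T_c+K|a-c|\le T_a+2K|a-c|,\\
 T_a&\le\uP(ak+K|a-c|)+K|a-c|\sim\uP(ak)+2K|a-c| .
\end{align*}
Given $\eps>0$, choose finitely many constants $c$ such that $\min_c|a-c|\le\eps$ on $\clone$. Taking the minimum over them yields $\uP(ak)\ble T_a+2K\eps$ and $T_a\ble\uP(ak)+2K\eps$. As $\eps$ was arbitrary, the proof is complete.
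\end{proof}

\emph{From now on we assume that $\clone$ is of Sobolev type.} Perron solutions can then be compared locally.

\begin{cor}\label{cor-local}
Let $k$ and $k'$ be bounded. Assume that for each $x\in\bdyone$ there are a neighbourhood $U\subset\bdyone$ of $x$ and bounded functions $l$ and $l'$ on $\bdyone$ such that
\[
 k\le l\text{ on }U,\qquad l'\le k'\text{ on }U\qquad\text{and}\qquad\uP l\le\uP l'.
\]
Then $\uP k\le\uP k'$.
\end{cor}

\begin{proof}
Cover $\bdyone$ by finitely many such sets $U_i$. Take a subordinate partition of unity, and extend it to nonnegative functions $a_i\in C(\clone)$. By Theorem~\ref{thm-super-gen},
\[
 a_i\uP k\sim\uP(a_ik)\le\uP(a_il_i)\sim a_i\uP l_i\le a_i\uP l_i'\sim\uP(a_il_i')\le\uP(a_ik')\sim a_i\uP k'.
\]
Since $\sum_ia_i=1$ on $\bdyone$, summation gives $\uP k\ble\uP k'$, and Lemma~\ref{lem-comp} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-intro}]
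We argue on $\bdyone$.

\ref{c-a} Theorem~\ref{thm-super-gen}, applied with $(a,f)$ and with $(-a,-f)$, gives
\[
 \uP(ak+f)\sim aPk+f\sim\lP(ak+f).
\]
Both claims follow from Lemma~\ref{lem-comp}. In particular continuous functions are resolutive, and $Pf\sim f$.

\ref{c-b} Let $k=l_i$ on $U_i$, where the $l_i$ are bounded and resolutive, and let $a_i$ be as in the previous proof. Then $a_ik=a_il_i$ is resolutive by \ref{c-a}, and so $a_i\uP k\sim P(a_ik)\sim a_i\lP k$. Sum over $i$ and use Lemma~\ref{lem-comp}.

\ref{c-c} Use Corollary~\ref{cor-local} with $k=\chi_E$, $l=\chi_{E\cap U}$ and $k'=l'=0$.

\ref{c-d} If $f$ is continuous and $c\ge0$, then $\uP(f+c\chi_E)\sim c\,\omega(E)+f=f\sim Pf$. Thus, by Lemma~\ref{lem-comp},
\begin{equation}\label{eq-bdd}
 \uP(f+c\chi_E)=Pf\quad\text{whenever $E$ is null.}
\end{equation}
Let $u\in\UU_{\chi_K}$. By the Kat\v{e}tov--Tong insertion theorem there is a continuous $f$ with $\chi_K\le f\le\min\{u_*,1\}$. Then $\omega(K\cup E)\le\uP(f+\chi_E)=Pf\le u$. Taking the infimum over $u$ gives $\omega(K\cup E)\le\omega(K)$, and the reverse inequality is trivial.
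\end{proof}

\section{The proof of Theorem~\ref{thm-main}}

We prove the following more general version.

\begin{thm}\label{thm-main-gen}
Let $\clone$ be of Sobolev type and let $E\subset\bdyone$. Then $E$ is null if and only if $f+h$ is resolutive and $P(f+h)=Pf$ for all $f\in C(\bdyone)$ and all bounded $h$ vanishing outside $E$.

If $\clone$ is also metrizable, then \ref{m-a}--\ref{m-c} of Theorem~\ref{thm-main} are equivalent, with $\bdyone$ in place of $\partial\Om$.
\end{thm}

Bounded perturbations are covered by \eqref{eq-bdd}. Unbounded ones require two further lemmas. For $k\ge0$ we write $I(k)=\|\uP k\|_p$.

\begin{lem}\label{lem-mono}
Assume that $\clone$ is metrizable. Let $\phi_j\ge0$ be bounded lower semicontinuous functions on $\bdyone$ which increase to $\phi$, and assume that $\sup_jI(\phi_j)<\infty$. Then $\uP\phi=\lim_j\uP\phi_j$.
\end{lem}

\begin{proof}
The function $u_0=\lim_j\uP\phi_j$ belongs to $L^p(\Om)$ and is $p$-harmonic, and $u_0\le\uP\phi$. Choose functions $f_i\in C(\clone)$, $i=1,2,\dots$, such that on $\bdyone$ each $f_i$ lies below some $\phi_j$ and $\sup_if_i=\phi$. Then $f_i\sim Pf_i\le u_0$. Let $L_i=\sup|f_i|$ and fix $\eta>0$.

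For each $i$ there are functions $\psi_i$ with $0\le\psi_i\le L_i$ and arbitrarily small norm in $\Np(\Om)$, such that
\begin{equation}\label{eq-psi}
 f_i\le u_0+\eta+\psi_i\quad\text{a.e.\ outside a compact subset of }\Om .
\end{equation}
Indeed, $f_i\le u_0+\eta+\varphi$ a.e.\ for some $\varphi\in\Np_0(\Om)$, and we can take $\psi_i=\min\{|\varphi-\varphi'|,L_i\}$ with $\varphi'$ a compactly supported approximation of $\varphi$.

We define superharmonic functions $u_i\in L^p(\Om)$ recursively. Given $u_{i-1}$, choose $0<\eps_i\le1$ with $\eps_i\|u_{i-1}+1\|_p\le2^{-i}\eta$. Let $u_i$ be given by Lemma~\ref{lem-lift} for $u_{i-1}$ and $F=\psi_i$. Then
\[
 \psi_i\le u_i-u_{i-1}\le\eps_i(u_{i-1}+1)+\psi_i+\varphi_i\quad\text{a.e.},
\]
where $\|\varphi_i\|_p\le C\|g_{\psi_i}\|_p$ and $C$ does not depend on the choice of $\psi_i$. So we may choose $\psi_i$ such that $\|u_i-u_{i-1}\|_p\le2^{1-i}\eta$.

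By (S1), the $u_i$ increase to a superharmonic function $u$, and $\|u-u_0\|_p\le2\eta$. By \eqref{eq-psi} and (S1), $u_*+\eta\ge f_i$ for all $i$. Hence $u_0\le\uP\phi\le u+\eta$. Letting $\eta\to0$ shows that $\uP\phi=u_0$ a.e., and thus everywhere.
\end{proof}

\begin{lem}\label{lem-open}
Assume that $\clone$ is metrizable. Let $E$ be null and let $G\supset E$ be open in $\bdyone$. Let $\phi\ge0$ be bounded and lower semicontinuous on $\bdyone$, and continuous on $G$. Then for each $\eta>0$ there is an open set $V$ such that $E\subset V\subset G$ and $I(\phi+\chi_V)\le I(\phi)+\eta$.
\end{lem}

\begin{proof}
Write $G=\bigcup_mU_m$, where the $U_m$ are open, $\overline U_m\subset U_{m+1}$ and $U_0=U_1=\emptyset$. Starting with $V_0=\emptyset$, we construct open sets $V_m\subset G$ such that
\[
 E\cap U_{m+1}\subset V_m,\qquad V_m\cap U_m\subset V_{m+1},\qquad I(\phi+\chi_{V_m})<I(\phi)+\eta .
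\]
Given $V_m$, let $A=(V_m\cap U_m)\cup(E\cap U_{m+2})$. We claim that
\[
 \uP(\phi+\chi_A)\le\uP(\phi+\chi_{V_m}),
\]
and verify the hypothesis of Corollary~\ref{cor-local}. On the open sets $U_{m+1}$ and $\bdyone\setminus\overline U_{m+2}$ we have $\chi_A\le\chi_{V_m}$, so there we can take $l=l'=\phi+\chi_A$. Every other point lies in $G\setminus\overline U_m$. Near such a point, $\chi_A\le\chi_E$ and $\phi$ agrees with some $f\in C(\bdyone)$. By \eqref{eq-bdd} we can then take $l=f+\chi_E$ and $l'=f$. The claim follows.

By Lemma~\ref{lem-approx}, there are thus $u\in\UU_{\phi+\chi_A}$ and $\delta>0$ with $\|u+\delta\|_p<I(\phi)+\eta$. Let
\[
 V_{m+1}=\{x\in G:u_*(x)+\delta>\phi(x)+1\}.
\]
This set contains $A$, and it is open because $\phi$ is continuous on $G$. Moreover $u+\delta\in\UU_{\phi+\chi_{V_{m+1}}}$, which completes the construction.

The open sets $V_m\cap U_m$ increase to a set $V\supset E$, and Lemma~\ref{lem-mono} gives $I(\phi+\chi_V)\le I(\phi)+\eta$.
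\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main-gen}]
Let $E$ be null and $|h|\le c\chi_E$. By \eqref{eq-bdd}, applied to $-f$ and $f$,
\begin{equation}\label{eq-sandwich}
 Pf=-\uP(-f+c\chi_E)\le\lP(f+h)\le\uP(f+h)\le\uP(f+c\chi_E)=Pf .
\end{equation}
For the converse, take $f=0$ and $h=\chi_E$. Assume now that $\clone$ is metrizable.

\ref{m-a} $\Rightarrow$ \ref{m-b} In view of \eqref{eq-sandwich}, it suffices to prove \eqref{eq-bdd} for $c=\infty$, and we may assume that $f\ge0$. Let $\eta>0$, $\phi_0=f$ and $G_0=\bdyone$. Repeated use of Lemma~\ref{lem-open} gives open sets $G_j$, with $E\subset G_j\subset G_{j-1}$, such that $\phi_j=\phi_{j-1}+\chi_{G_j}$ satisfies
\[
 I(\phi_j)\le I(\phi_{j-1})+2^{-j}\eta .
\]
The lemma is applicable at each step, since $\phi_j=f+j$ on $G_j$. As $\lim_j\phi_j\ge f+\infty\chi_E$, Lemma~\ref{lem-mono} yields $I(f+\infty\chi_E)\le I(f)+\eta$. Here $\eta$ is arbitrary and $\uP(f+\infty\chi_E)\ge Pf\ge0$, so these two functions coincide.

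\ref{m-b} $\Rightarrow$ \ref{m-c} Since $P(\infty\chi_E)\equiv0$, the class $\UU_{\infty\chi_E}$ is nonempty, and its members are nonnegative.

\ref{m-c} $\Rightarrow$ \ref{m-a} If $u$ is as in \ref{m-c}, then $\omega(E)\le\delta u$ for all $\delta>0$, and $u$ is finite a.e.
\end{proof}

For the Mazurkiewicz boundary, the following consequence enlarges the exceptional set in the uniqueness part of \cite[Theorem~1.3]{ABkell}.

\begin{cor}
Let $f\in C(\bdyone)$. If a bounded $p$-harmonic function $u$ has the limit $f(x)$ at every $x\in\bdyone$ outside a null set $E$, then $u=Pf$.
\end{cor}

\begin{proof}
For large $c$ we have $u\in\UU_{f-c\chi_E}$, and hence $u\ge Pf$. The same applies to $-u$ and $-f$.
\end{proof}

\section{Discontinuous data in $\R^n$}\label{sect-Rn}

\emph{In this section, $X=\R^n$ is unweighted, $n\ge2$, and $\clone=\overline\Om$.}

We use two regularity results. A $p$-harmonic function in the unit ball with values in $[0,1]$ has $C^{1,\gamma}$ norm at most $C$ in the ball of radius $\frac12$, where $\gamma>0$ and $C$ depend only on $n$ and $p$. Moreover, it is smooth near each point where its gradient is nonzero. See DiBenedetto~\cite{DiB} and Lewis~\cite{Lewis1}, \cite{Lewis2}. The comparison principle and the strong maximum principle can be found in Heinonen--Kilpel\"ainen--Martio~\cite{HKM}.

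\begin{prop}\label{prop-Lind}
Let $p>n$ and let $x_0$ be a nonisolated point of $\partial\Om$. If $u$ and $v$ are bounded $p$-harmonic functions in $\Om$ and
\[
 \limsup_{\Om\ni y\to x}(v(y)-u(y))\le0\quad\text{for all }x\in\partial\Om\setminus\{x_0\},
\]
then $v\le u$.
\end{prop}

\begin{proof}
We may assume that $x_0=0$ and $0\le u,v\le1$. Suppose that $\delta:=\frac14\sup(v-u)>0$, and put
\[
 U=u+\delta u(1-u),\qquad V=v-\delta v(1-v),\qquad W=V-U .
\]
Then $W\le v-u$ and $m:=\sup W>0$. The function $U$ is a strictly increasing concave function of $u$, and $V$ is a strictly increasing convex function of $v$. Hence $U$ and $-V$ are superharmonic. The comparison principle in $\Om\setminus\overline{B(0,r)}$ shows that $W\le\max\{0,\sup_{\Om\cap\partial B(0,r)}W\}$ in that set, and consequently
\begin{equation}\label{eq-sphere}
 \sup_{\Om\cap\partial B(0,r)}W\to m\quad\text{as }r\to0 .
\end{equation}
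Let $T=\{x\in\Om:W(x)>m/2\}$. Below, constants may depend on $n$, $p$ and $m$.

\medskip
\emph{Step}~1. \emph{There is $c>0$ such that $B(x,c|x|)\subset\Om$ for all $x\in T$.}

Let $r=|x|$. Take a $4/r$-Lipschitz function $F\ge0$ which is $0$ in $B(x,r/2)$ and $1$ outside $B(x,3r/4)$. Put $w=v-u-m/8-F$. By the boundary assumption, $w_+$ has compact support in $\Om$. Lemma~\ref{lem-key} shows that $z=(w-m/8)_+$, extended by zero, satisfies
\[
 \int_{\R^n}|\nabla z|^p\,dy\le Cr^{n-p}.
\]
Now $z(x)>m/4$, while $z=0$ on $\partial\Om$. Morrey's inequality therefore gives $m/4\le C(\operatorname{dist}(x,\partial\Om)/r)^{1-n/p}$, as required.

\medskip
Let $T\ni x_j\to0$ and $r_j=|x_j|$. By Step~1, after passing to a subsequence, $x_j/r_j\to e$ and the functions $u(r_j\,\cdot\,)$ and $v(r_j\,\cdot\,)$ converge in $C^1(B(e,c/4))$ to $p$-harmonic functions $u_\infty$ and $v_\infty$. Their $C^{1,\gamma}$ norms are bounded independently of the sequence. We call this a \emph{blow-up along} $x_j$, and denote the corresponding limits of $U$, $V$ and $W$ by $U_\infty$, $V_\infty$ and $W_\infty$.

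Consider the set of similarities
\[
 \NN=\{\lambda O:|\lambda-1|<\sigma,\ O\in SO(n),\ \|O-\mathrm{Id}\|<\sigma\}.
\]
By the gradient estimate, we can fix $\sigma>0$ so small that $|Ax-x|<c|x|/8$ and $|V(Ax)-V(x)|\le m/8$ for all $A\in\NN$ and $x\in T$. Let
\[
 M(A)=\limsup_{T\ni x\to0}\,(V(Ax)-U(x)),\quad A\in\NN .
\]
By \eqref{eq-sphere}, $M(\mathrm{Id})=m$, and thus $M(A)\ge7m/8$.

\medskip
\emph{Step}~2. \emph{$M(A)=m$ for all $A\in\NN$.}

Fix $A$ and take a blow-up along a sequence realizing $M(A)$. Then $W_\infty(e)\ge3m/4$. So for each $y$ near $e$ we have $r_jy\in T$ for large $j$. It follows that $V_\infty\circ A-U_\infty$ has a local maximum at $e$, with value $M(A)$. In particular $V_\infty\circ A$ and $U_\infty$ have a common gradient $\xi$ at $e$.

Suppose that $\xi\ne0$. The $p$-harmonic functions $u_\infty$ and $v_\infty\circ A$ are then smooth near $e$. For a smooth $p$-harmonic $s$ and a smooth $\theta$ with $\theta'>0$,
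\[
 \Delta_p\theta(s)=(p-1)\theta'(s)^{p-2}\theta''(s)|\nabla s|^p .
\]
Hence $\Delta_pU_\infty(e)<0<\Delta_p(V_\infty\circ A)(e)$. This is impossible, because the gradients agree at $e$ and $D^2(V_\infty\circ A)(e)\le D^2U_\infty(e)$.

Thus $\nabla V_\infty(Ae)=0$, and for every $A'\in\NN$,
\[
 M(A')\ge V_\infty(A'e)-U_\infty(e)\ge M(A)-C\|A'-A\|^{1+\gamma}.
\]
Interchanging $A$ and $A'$ gives $|M(A')-M(A)|\le C\|A'-A\|^{1+\gamma}$. Hence $M$ is constant along Lipschitz paths in $\NN$. Each $A\in\NN$ is joined to the identity by such a path, so $M\equiv m$.

\medskip
There is $\kappa>0$ such that $\{Ae:A\in\NN\}\supset B(e,2\kappa)$ for all unit vectors $e$.

\medskip
\emph{Step}~3. \emph{If $T\ni x_j\to0$, $W(x_j)\to m$ and $|y_j-x_j|\le\kappa|x_j|$, then $y_j\in\Om$ and $W(y_j)\to m$.}

Step~1 shows that $y_j\in\Om$. Consider any blow-up along a subsequence of $x_j$. By Step~2,
\[
 V_\infty(Ae)-U_\infty(e)\le m=V_\infty(e)-U_\infty(e)\quad\text{for all }A\in\NN .
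\]
So $v_\infty\le v_\infty(e)$ in $B(e,2\kappa)$, and $v_\infty$ is constant there by the strong maximum principle. Since $W_\infty\le m=W_\infty(e)$, it follows that $u_\infty\ge u_\infty(e)$ in this ball, so $u_\infty$ is also constant there. Thus $W_\infty\equiv m$ in $B(e,2\kappa)$, which proves the claim.

\medskip
Finally, choose $z_j\in\partial\Om\setminus\{0\}$ tending to $0$. By \eqref{eq-sphere} there are, for large $j$, points $x_j\in T$ with $|x_j|=|z_j|$ and $W(x_j)\to m$. As $n\ge2$, we can pass from $x_j$ to $z_j$ along their common sphere in $N$ steps of length at most $\kappa|x_j|$, with $N$ independent of $j$. Applying Step~3 $N$ times shows that $z_j\in\Om$ for large $j$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-count}]
Let first $x_0\in E$, $u=\uP k$ and $v=\uP(k+\chi_{\{x_0\}})$. By \eqref{eq-add}, $v\ble u+\psi$ for every Lipschitz function $\psi\ge0$ with $\psi(x_0)=1$.

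If $p\le n$, then $\psi$ can be chosen arbitrarily small in $\Np(\Om)$, and Lemma~\ref{lem-comp} gives $v\le u$. If $p>n$, then functions in $\Np_0(\Om)$ are continuous and tend to zero at $\partial\Om$. Hence $\limsup_{y\to x}(v(y)-u(y))\le\psi(x)$ for all $x\in\partial\Om$. For $x\ne x_0$ we can choose $\psi(x)=0$, and so $v\le u$ by Proposition~\ref{prop-Lind}. In both cases,
\begin{equation}\label{eq-point}
 \uP(k+\chi_{\{x_0\}})=\uP k\quad\text{for all bounded }k.
\end{equation}

Next, list the points of $E$ as $x_1,x_2,\dots$, with each point repeated infinitely often. We may assume that $k\ge0$. Let $\eta>0$ and $\phi_0=k$. By \eqref{eq-point} and Lemma~\ref{lem-approx}, we can recursively choose bounded $u_j\in\UU_{\phi_{j-1}+\chi_{\{x_j\}}}$ with $\|u_j\|_p\le I(\phi_{j-1})+2^{-j}\eta$, and put $\phi_j=(u_j)_*$. For $j\ge1$ these functions are lower semicontinuous and satisfy $I(\phi_j)\le I(k)+\eta$. They increase to a function which is at least $k+\infty\chi_E$. Lemma~\ref{lem-mono} and the arbitrariness of $\eta$ give $\uP(k+\infty\chi_E)=\uP k$.

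Thus $\uP(k+h)\le\uP k$. Conversely, any $u\in\UU_{k+h}$ is bounded from below. It therefore belongs to $\UU_{k'}$ for some bounded $k'$ that equals $k$ outside $E$. Hence $u\ge\uP k'=\uP(k'+\infty\chi_E)\ge\uP k$. This proves the claim for upper solutions, and changing signs gives it for lower solutions.

Finally, let $k\ge0$ be bounded with a countable set $E$ of discontinuities. No point of $E$ is isolated in $\partial\Om$, and $k$ agrees outside $E$ with its lower semicontinuous envelope $\phi$. Take continuous $f_j\ge0$ increasing to $\phi$. By Lemma~\ref{lem-mono},
\[
 \uP k=\uP\phi=\lim_jPf_j\le\lP\phi=\lP k .\qedhere
\]
\end{proof}

\section{Counterexamples}

The first example shows that the continuity of $f$ is needed in Theorems~\ref{thm-main} and~\ref{thm-super}.

\begin{example}\label{ex-lsc}
Let $\Om$ be the unit disc in unweighted $\R^2$ and let $p\ne2$. By the disc version of the theorem in \cite{LMW}, due to Akman--Lewis--Vogel~\cite{ALV}, $\partial\Om$ is a finite union of null sets. So there are null sets $E_1$ and $E_2$ with $\eta:=\omega(E_1\cup E_2)(0)>0$.

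Choose $u\in\UU_{\chi_{E_1}}$ with $u(0)<\eta/2$, and let $G=\{x\in\partial\Om:u_*(x)>\frac12\}$. Then $f=\chi_G$ is lower semicontinuous, $E_1\subset G$ and $2u\in\UU_f$. Hence
\[
 \uP f(0)<\eta\le\uP(f+\chi_{E_2})(0),
\]
although $P\chi_{E_2}\equiv0$.
\end{example}

The second example shows that Theorem~\ref{thm-count} and Proposition~\ref{prop-Lind} can fail for a metric which is bi-Lipschitz equivalent to the Euclidean one. Nonsmooth norms were used to produce nonunique Green functions by Bj\"orn--Bj\"orn--Eriksson-Bique--Zhou~\cite{BBEZ}.

\begin{example}\label{ex-finsler}
Let $p>2$, and equip the sector $X=\{re^{i\theta}:0\le r\le1,\ 0\le\theta\le1\}$ with Lebesgue measure and the length metric given by $ds=\max\{|dr|,r|d\theta|\}$. Our standing assumptions are bi-Lipschitz invariant, and so they hold. For locally Lipschitz $u$, the function $g_u$ equals the pointwise Lipschitz constant a.e., by Cheeger~\cite{Cheeger}. Thus $g_u=|\partial_ru|+|\partial_\theta u|/r$.

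The set $\Om=\{re^{i\theta}:0<r\le1,\ 0<\theta<1\}$ is open in $X$, and its boundary consists of two radii. For $0<\lambda\le(p-2)/(p-1)$, let
\[
 v_\lambda=\frac{e^{\lambda\theta}-1}{e^\lambda-1},\qquad q(\theta)=(\partial_\theta v_\lambda)^{p-1},\qquad b(r)=\int_r^1s^{1-p}\,ds .
\]
Then $0\le q'b\le qr^{2-p}$. Let $\varphi$ be Lipschitz with compact support in $\Om$. By convexity, and by integrating by parts first in $\theta$ and then in $r$,
\begin{align*}
 \frac1p\int_\Om(g_{v_\lambda+\varphi}^p-g_{v_\lambda}^p)\,d\mu
 &\ge\iint\bigl(qr^{2-p}|\partial_r\varphi|+qr^{1-p}\partial_\theta\varphi\bigr)\,dr\,d\theta\\
 &=\iint\bigl(qr^{2-p}|\partial_r\varphi|-q'b\,\partial_r\varphi\bigr)\,dr\,d\theta\ge0 .
\end{align*}
So all the functions $v_\lambda$ are $p$-harmonic. They are bounded and distinct, and they have the same boundary values except at the origin. With $S=\{re^i:0<r\le1\}$, we have $\omega(S)\le v_\lambda\le\omega(S\cup\{0\})$ for all such $\lambda$. Consequently $\omega(S)\ne\omega(S\cup\{0\})$.
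\end{example}

\end{document}
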